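\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\pcap}{pcap}
\DeclareMathOperator{\dv}{div}
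\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The hyperbolic metric under contractions]{Monotonicity of the hyperbolic metric when the omitted set is contracted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact planar set $E$, we consider the density at infinity of the hyperbolic metric of its complement in the Riemann sphere. We show that this density does not increase when $E$ is replaced by its image under an arbitrary $1$-Lipschitz map. The classical contraction principle for logarithmic capacity thus holds for the hyperbolic metric, where it was known for special maps such as folds and circular projections. The proof expresses the density through a fourth order differential inequality on $\R^4$, whose solutions can be transported along contracting flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E\subset\C$ be a compact set with at least three points, and let $\lambda_E(z)|dz|$ be the hyperbolic metric, of curvature $-1$, of the component of $\widehat\C\setminus E$ that contains $\infty$. We associate to $E$ the family
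\[
\mathcal F(E)=\{F \mid F \text{ is meromorphic in }\D,\ F\text{ has a simple pole at }0,\ F(\D)\cap E=\emptyset\},
\]
and the extremal problem
\begin{equation}\label{eq:problem}
\text{Minimize}\quad |\operatorname{Res}(F,0)|\quad\text{over}\quad F\in\mathcal F(E).
\end{equation}
By the Schwarz--Pick lemma, the minimum is attained by a universal covering map, and it equals
\[
\pcap(E):=\tfrac12\lim_{z\to\infty}|z|^2\lambda_E(z).
\]
We call this number the \emph{Poincar\'e capacity} of $E$, and we set it equal to $0$ when $E$ has at most two points. It increases with $E$ and is homogeneous of degree one. For a continuum it is the logarithmic capacity. Unlike the latter, it is positive for every finite set with three or more points.

This article answers the following question: \emph{can $\pcap(E)$ increase when the points of $E$ are rearranged so that none of their mutual distances increases?}

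For logarithmic capacity the answer is no. This is the classical contraction principle (see Ransford \cite[Theorem 5.3.1]{Ra}), and it is immediate from the expression of the energy as a double integral. For analytic capacity the answer is yes, since the set of Garnett \cite{Ga} has capacity zero and projects onto a segment. The hyperbolic metric is governed by the nonlinear equation $\Delta\log\lambda=\lambda^2$, and no expression of it through pair interactions is available. The estimates of Beardon--Pommerenke \cite{BP} determine it from distances only up to a constant factor.

Sharp results have been obtained for particular rearrangements. The sphere with three punctures was studied by Lehto--Virtanen--V\"ais\"al\"a \cite{LVV} and Hempel \cite{He}. In this case, the formula of Agard \cite{Ag} reads
\[
\frac{\pi}{\pcap\{a,b,c\}}=\int_\C\frac{dA(z)}{|z-a||z-b||z-c|},
\]
and one can answer the question by writing each factor as a mixture of Gaussians. For general sets, Weitsman \cite{We} proved the circular symmetrization theorem, which covers the projection $a\mapsto-|a|$. Minda \cite{Mi} established a reflection principle, and Solynin \cite{So1} proved the polarization theorem, which covers folds along a line. See also \cite{So2} for radial projection. However, a contraction of a finite planar set need not be a composition of folds, and it need not even come from a contracting motion in $\R^3$ (Belk--Connelly \cite{BeC}).

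The same difficulty arises in the Kneser--Poulsen problem on the volume of a union of balls. Bezdek--Connelly \cite{BC} overcame it in the plane by moving the centers in $\R^4$. For recent progress in higher dimensions we refer to Arman--Bondarenko--Prymak--Radchenko \cite{ABPR} and Aishwarya--Li \cite{AL2}. We have not found the question for the hyperbolic metric stated in print in full generality, and we know of no earlier answer for arbitrary contractions of more than three points. Our main result gives the answer for all compact sets.

\begin{theorem}\label{thm:main}
Let $E\subset\C$ be compact, and let $f:E\to\C$ satisfy $|f(a)-f(b)|\le|a-b|$ for all $a,b\in E$. Then
\[
\pcap(f(E))\le\pcap(E).
\]
\end{theorem}

An inversion gives the version with a finite base point. Here $\lambda(z;\Omega)$ is the hyperbolic density at $z$ of the component of the open set $\Omega$ that contains $z$.

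\begin{corollary}\label{cor:finite}
Let $E\subset\C$ be closed, $z_0\in\C\setminus E$ and $w_0\in\C$. Assume that $f:E\to\C$ is not constant and that
\[
|f(a)-f(b)|\le|a-b|\quad\text{and}\quad|f(a)-w_0|\ge|a-z_0|\qquad\text{for all }a,b\in E.
\]
Then $f(E)$ is closed and $\lambda(w_0;\C\setminus f(E))\le\lambda(z_0;\C\setminus E)$.
\end{corollary}

In other words, if a holomorphic function $F$ on $\D$ with $F(0)=z_0$ omits $E$, then some holomorphic function $\tilde F$ on $\D$ with $\tilde F(0)=w_0$ and $\tilde F'(0)=F'(0)$ omits $f(E)$.

The proof takes place in $\R^4=\C\times\C$, and we identify $\C$ with $\C\times\{0\}$. We write $\jb x=(1+|x|^2)^{1/2}$, and $I\mu(x)=\frac1{4\pi^2}\int|x-y|^{-2}d\mu(y)$ for the Newtonian potential. A continuous function $\phi$ on $\R^4$ will be called \emph{regular} if $\nabla\phi\in L^6$ and
\[
c(\phi):=\tfrac12\lim_{|x|\to\infty}|x|^2e^{\phi(x)}\quad\text{exists in }(0,\infty).
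\]
For such a function we set $V=2e^{2\phi}$ and $\cL=-\Delta+V$. We denote by $G(x,y)$ the Green function of $\cL$ on $\R^4$, and by $G\mu$ the corresponding potential.

\begin{definition}\label{def:adm}
A pair $(\phi,\nu)$ is admissible if $\phi$ is regular, $\nu$ is a nonnegative measure with $I(\jb\cdot\nu)\in L^3\cap L^6$, and
\begin{equation}\label{eq:adm}
e^{2\phi}-\Delta\phi=4G\nu
\end{equation}
in the sense of distributions. We then also say that $\phi$ is admissible.
\end{definition}

Applying $\cL$ to \eqref{eq:adm}, we see that it is an integrated form of the inequality
\begin{equation}\label{eq:fourth}
\Delta^2\phi-4e^\phi\Delta e^\phi+2e^{4\phi}=4\nu\ge0 .
\end{equation}

\begin{example}
Let $\phi_S=\log\frac{2}{1+|x|^2}$ be the conformal factor of the round sphere $S^4$. Then $\Delta^2\phi_S=6e^{4\phi_S}$ and $-\Delta e^{\phi_S}=2e^{3\phi_S}$. For each $s>0$, the function $\phi=\phi_S+\log s$ is admissible, with $4\nu=(6+8s^2+2s^4)e^{4\phi_S}dx$ and $c(\phi)=s$.
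\end{example}

The left side of \eqref{eq:fourth} is the first variation of $\frac12\int(e^{2\phi}-\Delta\phi)^2$. The idea that such a functional in dimension $d+2$ encodes a second order problem in dimension $d$ is the dimensional reduction of Parisi--Sourlas \cite{PS}; see Albeverio--De Vecchi--Gubinelli \cite{ADG} for the stochastic theory with an exponential nonlinearity. We shall prove directly the deterministic facts that we need.

A vector field $v$ is \emph{contracting} if $(x-y)\cdot(v(x)-v(y))\le0$ for all $x,y$. Our second result says that admissible functions can follow the flow of such a field without any change in $c(\phi)$.

\begin{theorem}\label{thm:transport}
Let $v:[0,t_1]\times\R^4\to\R^4$ be Lipschitz, with each $v_t$ contracting, and let $X_t$ be its flow. Every admissible pair $(\phi_0,\nu_0)$ is the initial value of a family of admissible pairs $(\phi_t,\nu_t)$ such that $t\mapsto\phi_t-\phi_0$ belongs to $C^1([0,t_1];C_0(\R^4))$ and
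\begin{equation}\label{eq:evol}
\partial_t\phi_t(x)=2\int(x-y)\cdot v_t(y)\,G_t(x,y)\,d\nu_t(y),
\end{equation}
where $G_t$ is the Green function associated to $\phi_t$. Moreover,
\[
c(\phi_t)=c(\phi_0)\qquad\text{and}\qquad\phi_t(X_t(x))\ge\phi_0(x)\quad\text{for all }t\text{ and }x.
\]
\end{theorem}

Averaging the velocity of the sources against a kernel is a device that we take from Aishwarya--Li \cite{AL1}, who use it for Gaussian convolutions. In our case the kernel depends on the solution, and $\nu_t$ is not simply carried by the flow. New mass is created everywhere, and the point is that this mass is nonnegative when $v$ is contracting.

We then recover the Poincar\'e capacity from the admissible class.

\begin{theorem}\label{thm:formula}
Let $K\subset\C$ be a nonempty compact set that is the closure of its planar interior. Then
\[
\pcap(K)=\sup_{M\in\R}\ \inf\{c(\phi)\mid\phi\text{ is admissible and }\phi>M\text{ on }K\}.
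\]
\end{theorem}

Section \ref{sec:transport} contains the proof of Theorem \ref{thm:transport}, apart from a local existence statement that is left to the appendix. It also derives Theorem \ref{thm:main} from Theorems \ref{thm:transport} and \ref{thm:formula}. Section \ref{sec:formula} is devoted to Theorem \ref{thm:formula}.

\section{Transport of admissible pairs along contracting flows}\label{sec:transport}

We begin by fixing the function spaces on $\R^4$. Let
\[
Y=L^3\cap L^6,\qquad Z=\{u\in C_0\mid\nabla u\in Y\},\qquad\cR=\{\rho\mid\jb\cdot\rho\in L^{6/5}\cap L^{3/2}\},
\]
with their natural Banach norms, and let $\cM$ be the set of signed Radon measures $\nu$ with $I(\jb\cdot|\nu|)\in Y$. The H\"older and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{eq:HLS}
\|\jb\cdot^{-4}u\|_\cR\le C\|u\|_{L^3},\qquad\|I(\jb\cdot|\rho|)\|_Y\le C\|\rho\|_\cR .
\end{equation}
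Since $|x|^{-3}\in L^{6/5}+L^{3/2}$, convolution with this kernel maps $Y$ boundedly into $C_0$. We shall use two consequences. First, together with the Calder\'on--Zygmund inequality, it shows that $W\mapsto I\dv W$ is bounded from $Y$ to $Z$. Second, as $|x|^{-3}*|x|^{-2}=C|x|^{-1}$,
\begin{equation}\label{eq:C0}
x\mapsto\int\frac{\jb y}{|x-y|}\,d|\nu|(y)\quad\text{belongs to }C_0\text{ for every }\nu\in\cM .
\end{equation}
In particular, the measures in $\cM$ are finite and have no atoms.

\subsection{The Green operator of the linearized equation}

Let $\phi$ be regular, so that $0<V\le C\jb x^{-4}$. The Green function is continuous off the diagonal and satisfies $0<G(x,y)\le\frac1{4\pi^2}|x-y|^{-2}$. The following uniqueness principle will be used repeatedly: for $u\in L^1_{\rm loc}$,
\begin{equation}\label{eq:uniq}
\cL u=0\quad\text{and}\quad\lim_{R\to\infty}R^{-4}\int_{B_R}|u|=0\qquad\Longrightarrow\qquad u=0 .
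\end{equation}
Indeed, $|u|$ is subharmonic by Kato's inequality. In particular, whenever $I|\mu|\in Y$,
\begin{equation}\label{eq:resolvent}
G\mu=I\mu-G(VI\mu)=I\mu-I(VG\mu).
\end{equation}

\begin{lemma}\label{lem:green}
Let $\phi$ be regular, and set $T_\phi u=u-G(Vu)$.
\begin{enumerate}
\item The operator $T_\phi$ is bounded on $Y$ and on $Z$, with norms that depend only on $\sup\jb\cdot^4V$. In both operator norms, $u\mapsto T_{\phi+u}$ is Lipschitz on bounded subsets of $Z$.
\item Let $\nu\in\cM$, let $v$ be a continuous vector field with $|v(y)|\le C\jb y$, and put
\begin{equation}\label{eq:Weta}
W=G(v\nu),\qquad\eta(x)=2\int(x-y)\cdot v(y)\,G(x,y)\,d\nu(y).
\end{equation}
Then $W=T_\phi I(v\nu)\in Y$, $\eta=-4T_\phi I\dv W\in Z$, and $\cL\eta=-4\dv W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|G(Vu)|\le I(V|u|)$. This gives the bound on $Y$ by \eqref{eq:HLS}, and also a bound on $L^\infty$. By \eqref{eq:resolvent}, $T_\phi u=u-I(VT_\phi u)$. As $I$ maps $\jb\cdot^{-4}L^\infty$ boundedly into $Z$, the bound on $Z$ follows. Again by \eqref{eq:resolvent}, $T_\phi$ is the inverse of $u\mapsto u+I(Vu)$. Hence $(T_\phi-T_{\tilde\phi})u=T_\phi I\big((\tilde V-V)T_{\tilde\phi}u\big)$, which gives the Lipschitz dependence.

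(2) The formula for $W$ is \eqref{eq:resolvent}. The integrand of $\eta$ is bounded by a multiple of the one in \eqref{eq:C0}, so $\eta\in C_0$ by the generalized dominated convergence theorem. Write $\eta=2x\cdot W-2G\big((y\cdot v)\nu\big)$, where the last potential is locally integrable because $\nu$ is finite. Since $\cL(x\cdot W)=(x\cdot v)\nu-2\dv W$, we get $\cL\eta=-4\dv W$. The function $-4T_\phi I\dv W\in Z$ solves the same equation, and \eqref{eq:uniq} identifies it with $\eta$.
\end{proof}

\subsection{A barycentric lemma}

From now on we write $\psi=G\nu$. The next lemma says that, for an admissible pair, $|x-y|^2G(x,y)\,d\nu(y)$ is a probability measure, and that $\nabla\phi(x)$ is the mean of $-2(x-y)/|x-y|^2$ under this measure. We state it for signed measures because it will be used to prove that $\nu_t\ge0$.

\begin{lemma}\label{lem:bary}
Let $\phi$ be regular and $\nu\in\cM$, and assume \eqref{eq:adm}. Then $\phi\in C^1$, and for every $x$,
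\begin{align}
\nabla\phi(x)&=-2\int(x-y)\,G(x,y)\,d\nu(y),\label{eq:grad}\\
1&=\int|x-y|^2\,G(x,y)\,d\nu(y).\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:adm} gives $\cL\partial_j\phi=4\partial_j\psi$. Apply Lemma \ref{lem:green} to the constant field $v=-e_j$, for which $W=-\psi e_j$. It shows that the $j$-th component of the right side of \eqref{eq:grad} lies in $Z$ and solves the same equation. Thus \eqref{eq:grad} follows from \eqref{eq:uniq}.

Let $A(x)$ be the right side of \eqref{eq:one}. It is bounded and continuous. With $H=G(y\nu)$, we have $A=|x|^2\psi-2x\cdot H+G(|y|^2\nu)$, and \eqref{eq:grad} reads $\nabla\phi=2(H-x\psi)$. Therefore
\[
\cL A=-8\psi-4x\cdot\nabla\psi+4\dv H=8\psi+4\dv(H-x\psi)=8\psi+2\Delta\phi=V,
\]
that is, $\cL(A-1)=0$. The function $A+I(V(A-1))$ is then bounded and harmonic, hence constant, so $A$ has a limit $\alpha$ at infinity. By \eqref{eq:grad} and \eqref{eq:C0},
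\[
x\cdot\nabla\phi(x)=-2A(x)-2\int y\cdot(x-y)\,G(x,y)\,d\nu(y)\longrightarrow-2\alpha\qquad\text{as }|x|\to\infty .
\]
Since $\phi+2\log|x|$ is bounded near infinity, $\alpha=1$. Now \eqref{eq:uniq} gives $A\equiv1$.
\end{proof}

We say that $\Theta$ \emph{touches $\phi$ from below at $x$} if $\Theta$ is $C^2$ near $x$, $\Theta\le\phi$ near $x$, and $\Theta(x)=\phi(x)$.

\begin{lemma}\label{lem:touch}
Let $(\phi,\nu)$ be admissible. Then $\Delta e^\phi\le e^{3\phi}$ in the sense of distributions. If $\Theta$ touches $\phi$ from below at $x$, then $\psi(x)<\infty$, and at this point
\begin{equation}\label{eq:touch}
\Delta\Theta\le e^{2\phi}-4\psi\qquad\text{and}\qquad\Delta\Theta+|\nabla\Theta|^2\le e^{2\phi}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:bary} and the Cauchy--Schwarz inequality give $|\nabla\phi|^2\le4\psi$ everywhere. By \eqref{eq:adm}, $\phi\in W^{2,6}_{\rm loc}$, so $\Delta e^\phi=e^\phi(e^{2\phi}-4\psi+|\nabla\phi|^2)\le e^{3\phi}$.

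The function $\psi$ is lower semicontinuous by Fatou's lemma. If the first inequality of \eqref{eq:touch} failed, we would have $\Delta(\phi-\Theta)\le-\eps<0$ near $x$, which is impossible at a local minimum. The second inequality follows because $\nabla\Theta(x)=\nabla\phi(x)$.
\end{proof}

\subsection{The transport system}

To explain the construction, suppose that $\partial_t\phi=\eta$, with $\eta$ and $W$ as in \eqref{eq:Weta}. Differentiating \eqref{eq:adm} in time gives $4\partial_t\psi=\cL\eta$, that is, $\partial_t\psi=-\dv W$. The measure $\nu=\cL\psi$ must then satisfy
\begin{equation}\label{eq:sigma}
\partial_t\nu+\dv(v\nu)=\sigma,\qquad\text{where}\quad\sigma:=2V(\nabla\phi\cdot W+\eta\psi).
\end{equation}
We therefore look for $\phi_t=\phi_0+u_t$ and $\nu_t=(X_t)_\#(\nu_0+\rho_t\,dx)$, where $(u_t,\rho_t)\in Z\times\cR$ solves
\begin{equation}\label{eq:ODE}
\dot u_t=\eta_t,\qquad\dot\rho_t=(X_t^{-1})_\#\sigma_t,\qquad u_0=0,\quad\rho_0=0 .
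\end{equation}
Here densities are pushed forward as measures. The following statement is proved in the appendix.

\begin{proposition}\label{prop:local}
Under the hypotheses of Theorem \ref{thm:transport}, the system \eqref{eq:ODE} has a maximal $C^1$ solution in $Z\times\cR$. It is defined on all of $[0,t_1]$ if its norm stays bounded. At every time of existence, $\nu_t\in\cM$ and $(\phi_t,\nu_t)$ satisfies \eqref{eq:adm}. The function $(t,x)\mapsto\phi_t(x)$ is $C^1$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm:transport}]
Consider the maximal solution, and let $\Lambda$ be the Lipschitz constant of $v$. By \eqref{eq:grad}, for almost every $x$,
\[
\nabla\phi\cdot W+\eta\psi=2\iint\big[-(x-y)+(x-\tilde y)\big]\cdot v(\tilde y)\,G(x,y)G(x,\tilde y)\,d\nu(y)\,d\nu(\tilde y).
\]
The variable $x$ cancels in the bracket. Symmetrizing in $y$ and $\tilde y$, we obtain the key identity
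\begin{equation}\label{eq:key}
\sigma(x)=2V(x)\iint k(y,\tilde y)\,G(x,y)G(x,\tilde y)\,d\nu(y)\,d\nu(\tilde y),
\end{equation}
where $k(y,\tilde y)=-(y-\tilde y)\cdot(v(y)-v(\tilde y))$. Since $v$ is contracting,
\begin{equation}\label{eq:k}
0\le k(y,\tilde y)\le\Lambda|y-\tilde y|^2\le2\Lambda\big(|x-y|^2+|x-\tilde y|^2\big).
\end{equation}

We first show that $\nu_t\ge0$. Let $m^\pm(t)$ be the masses of the positive and negative parts $\nu_t^\pm$. Only the mixed terms in \eqref{eq:key} can be negative. Using \eqref{eq:k} and $|x-y|^2G(x,y)\le1$, we find
\[
\sigma^-\le CV\big(m^+I\nu^-+m^-I\nu^+\big),\qquad\text{so}\qquad\|\sigma^-\|_{L^1}\le C\|IV\|_\infty\,m^+m^- .
\]
On the other hand, $m^-(t)\le\int_0^t\|\sigma_s^-\|_{L^1}ds$ by \eqref{eq:ODE}. The quantities $m^\pm$ and $\|IV\|_\infty$ are bounded on compact intervals of existence, so Gronwall's lemma gives $m^-\equiv0$. All the pairs $(\phi_t,\nu_t)$ are thus admissible.

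Next, \eqref{eq:grad}, \eqref{eq:one} and \eqref{eq:k} give
\begin{equation}\label{eq:material}
\partial_t\phi+v\cdot\nabla\phi=2\int k(x,y)\,G(x,y)\,d\nu(y)\in[0,2\Lambda].
\end{equation}
Hence $\phi_0\le\phi_t\circ X_t\le\phi_0+2\Lambda t$. Since $\jb{X_t(x)}$ is comparable to $\jb x$ for $t\le t_1$, it follows that $\|u_t\|_\infty$ and $\sup\jb\cdot^4V_t$ stay bounded. By \eqref{eq:key}, \eqref{eq:k} and \eqref{eq:one}, we have $0\le\sigma\le8\Lambda V\psi$. Then \eqref{eq:HLS} and Lemma \ref{lem:green} yield
\[
\|\sigma_t\|_\cR+\|\eta_t\|_Z\le C\|I(\jb\cdot\nu_t)\|_Y\le C(1+\|\rho_t\|_\cR).
\]
By Gronwall's lemma the solution is bounded in $Z\times\cR$, so it exists on $[0,t_1]$. Finally, $c(\phi_t)=c(\phi_0)$ because $u_t\in C_0$.
\end{proof}

\subsection{The contraction principle for planar sets}

We need a standard approximation property. Let $E_\delta$ denote the closed $\delta$-neighborhood of $E$ in $\C$.

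\begin{lemma}\label{lem:approx}
Let $E\subset\C$ be compact with at least three points. Then $\pcap(E_\delta)\to\pcap(E)$ as $\delta\to0$. If $S$ is dense in $E$, then $\pcap(E)$ is the supremum of $\pcap(Q)$ over the finite sets $Q\subset S$.
\end{lemma}

\begin{proof}
If $F\in\mathcal F(E)$ and $0<s<1$, then $F(s\,\cdot)\in\mathcal F(E_\delta)$ for all small $\delta$. This proves the first claim. For the second, take increasing finite sets $Q_n\subset S$, with at least three points and with dense union. Let $F_n\in\mathcal F(Q_n)$ have residue $\pcap(Q_n)$. These residues increase to a limit $\alpha\in(0,\pcap(E)]$. By Montel's theorem, a subsequence of $(F_n)$ converges to a meromorphic function $F$ with a simple pole of residue $\alpha$ at $0$. By Hurwitz's theorem $F$ omits every $Q_n$. As its image is open, it omits $E$. Hence $\alpha\ge\pcap(E)$.
\end{proof}

We can now prove the main result, granting Theorem \ref{thm:formula}.

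\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We may assume that $f(E)$ has at least three points. By Lemma \ref{lem:approx}, it suffices to prove $\pcap(Q)\le\pcap(P)$ when $Q=\{q_1,\dots,q_n\}\subset f(E)$ has $n\ge3$ points and $P=\{p_1,\dots,p_n\}\subset E$ with $f(p_i)=q_i$. By homogeneity we may also assume $|q_i-q_j|<|p_i-p_j|$ for $i\ne j$. For small $\delta$, the map
\[
g:P_\delta\to Q_\delta,\qquad g(p_i+\zeta)=q_i+\zeta\quad(|\zeta|\le\delta),
\]
is then a $1$-Lipschitz bijection with a Lipschitz inverse.

Fix $0<s<1$. We use the motion of Alexander \cite{Al} and Bezdek--Connelly \cite{BC}, combined with a slow homothety. For $a\in P_\delta$ and $0\le t\le1$, let
\[
\gamma_t(a)=s^t\Big(\frac{a+g(a)}2+\cos(\pi t)\,\frac{a-g(a)}2,\ \sin(\pi t)\,\frac{a-g(a)}2\Big)\in\C\times\C .
\]
Then $\gamma_0(a)=a$, $\gamma_1(a)=s\,g(a)$, and
\[
|\gamma_t(a)-\gamma_t(b)|^2=s^{2t}\Big(\frac{1+\cos\pi t}2|a-b|^2+\frac{1-\cos\pi t}2|g(a)-g(b)|^2\Big).
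\]
The expression in parentheses is nonincreasing in $t$ and comparable to $|a-b|^2$. Consequently, $d_t=\gamma_t(a)-\gamma_t(b)$ satisfies
\[
d_t\cdot\dot d_t\le(\log s)|d_t|^2\qquad\text{and}\qquad|\dot d_t|\le C|d_t| .
\]

We extend this velocity to all of $\R^4$ in the manner of Minty \cite{Mt}. For a small $\tau>0$, put $\Phi(t,\gamma_t(a))=\gamma_t(a)+\tau\dot\gamma_t(a)$. By the last display, there is $\theta<1$ such that, on the domain of $\Phi$,
\[
|\Phi(t,x)-\Phi(\tilde t,\tilde x)|\le\theta|x-\tilde x|+C|t-\tilde t|\le\big(|x-\tilde x|^2+C'|t-\tilde t|^2\big)^{1/2}.
\]
Kirszbraun's theorem \cite{Ki} states that a $1$-Lipschitz map from a subset of a Euclidean space into another Euclidean space has a $1$-Lipschitz extension to the whole space. It provides an extension of $\Phi$ to $[0,1]\times\R^4$ that obeys the last bound. The field $v_t(x)=(\Phi(t,x)-x)/\tau$ is then Lipschitz and contracting, and its flow satisfies $X_t=\gamma_t$ on $P_\delta$.

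Now let $\phi_0$ be admissible with $\phi_0>M$ on $P_\delta$. Theorem \ref{thm:transport} gives an admissible $\phi_1$ with $c(\phi_1)=c(\phi_0)$ and $\phi_1>M$ on $X_1(P_\delta)=s\,Q_\delta$. Applying Theorem \ref{thm:formula} to both sets, we conclude that
\[
s\pcap(Q)\le\pcap(s\,Q_\delta)\le\pcap(P_\delta).
\]
It remains to let $s\to1$ and $\delta\to0$, using Lemma \ref{lem:approx}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:finite}]
We may assume $z_0=w_0=0$. The map $f$ is proper, so $f(E)$ is closed. The set $E^*=\{1/a\mid a\in E\}\cup\{0\}$ is compact, and $\lambda(0;\C\setminus E)=2\pcap(E^*)$. The same holds for $f(E)$. Define $f^*:E^*\to f(E)^*$ by $f^*(0)=0$ and $f^*(1/a)=1/f(a)$. This map is onto, and it is $1$-Lipschitz because
\[
\frac{|f(a)-f(b)|}{|f(a)||f(b)|}\le\frac{|a-b|}{|a||b|}\qquad\text{and}\qquad\frac1{|f(a)|}\le\frac1{|a|}.
\]
The claim follows from Theorem \ref{thm:main}.
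\end{proof}

\begin{remark}
By homogeneity, $\pcap(f(E))\le\operatorname{Lip}(f)\pcap(E)$ for every Lipschitz map $f$. The theorem also shows that $\pcap$ does not increase under the nearest point projection onto any closed convex set. Because of the approximations involved, our argument does not determine the cases of equality.
\end{remark}

\section{The four-dimensional extremal problem}\label{sec:formula}

We turn to Theorem \ref{thm:formula}. The points of $\R^4$ will be written $x=(z,x')$, with $r=|x'|$, and $\nabla'$, $\Delta'$ will act on the variable $x'$. We identify $\R^4\cup\{\infty\}$ with $S^4$ by stereographic projection, so that $\widehat\C$ becomes a great sphere $S^2$. The Laplacian of $S^4$ is denoted by $\Delta_S$. If $\phi=w+\phi_S$, the conformal covariance of the Yamabe and Paneitz operators (see Beckner \cite{Be}) gives
\begin{equation}\label{eq:cov}
-\Delta e^\phi=e^{3\phi_S}(2-\Delta_S)e^w,\qquad\Delta^2\phi=e^{4\phi_S}\big(\Delta_S^2w-2\Delta_Sw+6\big).
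\end{equation}
When $\phi$ is regular, $w$ is continuous on $S^4$ and $w(\infty)=\log c(\phi)$.

We first lift planar metrics to admissible functions.

\begin{proposition}\label{prop:lift}
Let $m\in C_c^\infty(\C)$ be nonnegative with $\int m>4\pi$, and let $\nu$ be the measure on the plane $\C\subset\R^4$ with density $\pi m$. Then there is $\phi$ such that $(\phi,\nu)$ is admissible, the restriction $u=\phi|_\C$ solves
\begin{equation}\label{eq:planar}
-\Delta u+e^{2u}=m\quad\text{in }\C,
\end{equation}
and $u-\phi_S$ is smooth on $S^2$.
\end{proposition}

\begin{proof}
The potential $I\nu$ has at most a logarithmic singularity along $\C$ and is $O(|x|^{-2})$ at infinity. Hence $\nu\in\cM$, and $\nu\in W^{-2,p}(S^4)$ for all $p<\infty$. Consider on $H^2(S^4)$ the functional
\[
J(w)=\int_{S^4}\Big(\tfrac12(\Delta_Sw)^2+|\nabla w|^2+6w+2|\nabla e^w|^2+4e^{2w}+\tfrac12e^{4w}\Big)-4\int w\,d\nu .
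\]
For $w\in H^2$ we have $\nabla w\in L^4$. By Trudinger's inequality, $w\mapsto e^w$ takes weakly convergent sequences of $H^2$ to convergent sequences of $L^p$, for every $p<\infty$. So $J$ is finite and weakly lower semicontinuous. Let $\bar w$ be the mean of $w$. Since $6|S^4|=16\pi^2$, Jensen's inequality gives
\[
J(w)\ge C^{-1}\|w-\bar w\|_{H^2}^2-C-\big(4\nu(\R^4)-16\pi^2\big)\bar w+\tfrac12|S^4|e^{4\bar w}.
\]
As $\nu(\R^4)>4\pi^2$, the functional is coercive. It has a minimizer $w$, which solves
\[
\Delta_S^2w-2\Delta_Sw+6+4e^w(2-\Delta_S)e^w+2e^{4w}=4\nu .
\]
The nonlinear terms belong to $L^q$ for every $q<2$, and hence to $W^{-2,p}$ for every $p<\infty$. By elliptic regularity, $w\in W^{2,p}$ for all $p<\infty$, and $w$ is smooth off $\supp\nu$, in particular at $\infty$.

Thus $\phi=w+\phi_S$ is regular, and it satisfies \eqref{eq:fourth} by \eqref{eq:cov}. This means that $\cL(e^{2\phi}-\Delta\phi)=4\nu$. Since $e^{2\phi}-\Delta\phi=O(|x|^{-2})$ at infinity, \eqref{eq:uniq} gives \eqref{eq:adm}.

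Because $\nu$ lives on $\{x'=0\}$, formula \eqref{eq:grad} gives $\nabla'\phi=-2x'\psi$ for $r>0$. Hence $\Delta'\phi=-4\psi-2r\partial_r\psi$, and \eqref{eq:adm} becomes
\begin{equation}\label{eq:slice}
\Delta_z\phi-e^{2\phi}=2r\,\partial_r\psi\qquad(r>0).
\end{equation}
Let $\chi\in C_c^\infty(\C)$ and $\Psi(x')=\int\psi(z,x')\chi(z)\,dz$. From $\cL\psi=\nu$, we see that $-\Delta'\Psi$ is the sum of $\pi(\int m\chi)\delta_0$ and a locally integrable function. So the mean of $2r\partial_r\Psi$ over the circle $|x'|=r$ tends to $-\int m\chi$ as $r\to0$. Test \eqref{eq:slice} against $\chi$, average over this circle, and let $r\to0$. This gives \eqref{eq:planar} in the sense of distributions, and $u$ is then smooth.
\end{proof}

For the opposite bound, we have no comparison principle for \eqref{eq:fourth}. Instead we collapse $\R^4$ onto $\C$. Let $\phi_0$ be admissible. By repeated use of Theorem \ref{thm:transport}, we obtain its transport $(\phi_t)_{t\ge0}$ along the contracting field
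\[
v(z,x')=(0,-x').
\]
We put $w_t=\phi_t-\phi_S$. The flow fixes the points of $\C$, so
\begin{equation}\label{eq:fixed}
\phi_t\ge\phi_0\ \text{ on }\C,\qquad w_t(\infty)=\log c(\phi_0).
\end{equation}
By Lemma \ref{lem:touch} and \eqref{eq:cov},
\begin{equation}\label{eq:yamabe}
\Delta_Se^{w_t}\le2e^{w_t}+e^{3w_t}\qquad\text{in the sense of distributions on }S^4 .
\end{equation}
The point $\infty$ is removable here, since $w_t$ is bounded and there are cutoff functions at this point whose Laplacians tend to zero in $L^1$.

The collapse turns $\phi_t$ into a supersolution of a second order parabolic equation. Let
\[
\cH=\Delta-\frac2r\,\partial_r .
\]

\begin{lemma}\label{lem:heat}
If $\Theta$ touches $\phi_t$ from below at a point with $r>0$, then at this point
\[
\partial_t\phi_t\ge\frac{r^2}2\big(\cH\Theta-e^{2\Theta}\big).
\]
\end{lemma}

\begin{proof}
We have $-(x'-y')\cdot y'=|y'|^2+x'\cdot(x'-y')-r^2$. Insert this in \eqref{eq:evol}, drop the term $|y'|^2$, and use \eqref{eq:grad}. The result is
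\[
\partial_t\phi\ge-r\,\partial_r\phi-2r^2\psi .
\]
At the touching point $\partial_r\phi=\partial_r\Theta$, and $-4\psi\ge\Delta\Theta-e^{2\Theta}$ by \eqref{eq:touch}.
\end{proof}

Our first barrier shows that a lower bound on a planar disc spreads to a fixed neighborhood in $\R^4$.

\begin{lemma}\label{lem:nbhd}
Assume that $\phi_0>M$ on a closed disc $\overline D(q,\delta)\subset\C$. Then $\overline D(q,\delta/2)$ has an open neighborhood $\cN\subset\R^4$ on which $w_t>M-3$ for all $t\ge0$. Moreover, $w_t$ is bounded below on $S^4$, uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
For a large $\kappa$, let
\[
b=\delta^2-|z-q|^2-\kappa r,\qquad U=\{b>0\},\qquad\Theta=M+3\log(b/\delta^2)\quad\text{on }U .
\]
Then $\Theta\le M$, and $\Theta\to-\infty$ at $\partial U$. In $U$ we have $b\le\delta^2$ and $r<\delta^2/\kappa$. We take $\kappa$ so large that $\phi_0>M$ on $\overline U$ and $\kappa^2\delta^{-2}-12>\delta^2e^{2M}$. For $r>0$ we have $\Delta b=-4-\kappa/r$ and $\cH b=-4+\kappa/r$. The terms containing $|\nabla b|^2$ cancel in the following combination:
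\begin{equation}\label{eq:combo}
2\cH\Theta+\Delta\Theta+|\nabla\Theta|^2=\frac{3(2\cH b+\Delta b)}b=\frac{3(\kappa/r-12)}b>3e^{2\Theta}.
\end{equation}

We claim that $\phi_t>\Theta$ in $U$ for all $t$. Otherwise there are a first time $t>0$ and a point of $U$ at which $\phi_t=\Theta$, and there $\partial_t\phi_t\le0$. By \eqref{eq:fixed}, this point has $r>0$, so $\Theta$ touches $\phi_t$ from below. Then \eqref{eq:touch} and \eqref{eq:combo} give $\cH\Theta>e^{2\Theta}$. Lemma \ref{lem:heat} gives $\partial_t\phi_t>0$, a contradiction. Since $\phi_S\le\log2$, we obtain $w_t>M-4\log2>M-3$ on $\cN=\{b>\delta^2/2\}$.

Finally, fix a small closed ball $B\subset\cN$. Let $\beta$ solve $\Delta_S\beta=3\beta$ in $S^4\setminus B$, with boundary value $\min(1,e^{M-3})$. Then $\beta\le1$ and $\beta$ has a positive lower bound. Wherever $e^{w_t}<\beta$, inequality \eqref{eq:yamabe} gives $\Delta_S(e^{w_t}-\beta)\le3(e^{w_t}-\beta)<0$. So $e^{w_t}-\beta$ has no negative minimum, and $e^{w_t}\ge\beta$ outside $B$.
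\end{proof}

The second barrier is built from the hyperbolic metric of a punctured sphere.

\begin{proposition}\label{prop:lower}
Let $Q\subset\C$ be a finite set with at least three points, and let $\delta>0$. There is $M$ such that every admissible $\phi_0$ with $\phi_0>M$ on $Q_\delta$ satisfies $c(\phi_0)\ge\pcap(Q)$.
\end{proposition}

\begin{proof}
Among the five stereographic coordinates on $S^4$, consider
\[
\xi=\Big(\frac{2z}{1+|x|^2},\ \frac{|x|^2-1}{1+|x|^2}\Big)\in\R^3,\qquad\text{and let}\quad h=1-|\xi|^2=r^2e^{2\phi_S}.
\]
Thus $S^2=\{h=0\}$. A direct computation gives
\[
\cH\xi_i=-2e^{2\phi_S}\xi_i,\qquad\nabla\xi_i\cdot\nabla\xi_j=e^{2\phi_S}(\delta_{ij}-\xi_i\xi_j),\qquad\cH\phi_S=-e^{2\phi_S}.
\]
We also have $\Delta_S\xi_i=-4\xi_i$. Introduce the operator $\cD=\sum_{i,j}(\delta_{ij}-\xi_i\xi_j)\partial_{\xi_i}\partial_{\xi_j}-2\,\xi\cdot\nabla_\xi$. On $|\xi|=1$ it is the Laplacian of $S^2$. For every smooth function $\Theta$ of $\xi$,
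\begin{equation}\label{eq:D}
\cH(\Theta+\phi_S)=e^{2\phi_S}(\cD\Theta-1),\qquad\Delta_S\Theta=\cD\Theta-2\,\xi\cdot\nabla_\xi\Theta .
\end{equation}
For a function $\ell$ of $h$ alone,
\begin{equation}\label{eq:Dl}
\cD\ell=4h(1-h)\ell''-6h\ell',\qquad\Delta_S\ell=\cD\ell+4(1-h)\ell' .
\end{equation}

Choose a smooth function $\vartheta$ of $\xi\in\R^3$ that equals $\log\lambda_Q-\phi_S$ on $S^2\setminus Q_{\delta/4}$. Then
\begin{equation}\label{eq:theta}
\cD\vartheta-1=e^{2\vartheta}\quad\text{on }S^2\setminus Q_{\delta/4},\qquad\vartheta(\infty)=\log\pcap(Q).
\end{equation}
We set $M=3+\max_{S^4}\vartheta$. Let $\phi_0>M$ on $Q_\delta$ be admissible, and suppose that
\[
\tau:=\log\pcap(Q)-\log c(\phi_0)>0 .
\]
By Lemma \ref{lem:nbhd}, there is an open neighborhood $\cN\subset S^4$ of $Q_{\delta/2}$ on which $w_t>\vartheta$ for all $t$. By \eqref{eq:theta} and compactness, there are $\eps\in(0,\tau/2)$ and $h_0\in(0,1/2)$ such that
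\begin{equation}\label{eq:strict}
\cD\vartheta-1-e^{2\vartheta-\tau}\ge11\eps\qquad\text{on }\{h\le h_0\}\setminus\cN .
\end{equation}

For $A>0$ and $0<a<h_0$, define
\[
\Theta=\vartheta+\ell(h),\qquad\ell(h)=-Ah-\eps h\log(h+a).
\]
On $[0,1]$ we have $\ell\le\eps-Ah$, $h\ell'\le\eps$, and $h\ell''=-\eps h(h+2a)/(h+a)^2\ge-\eps$. Hence $\cD\ell\ge-10\eps$ by \eqref{eq:Dl}, for all $A$ and $a$. We first fix $A$ so large that $\Theta\le w_t$ on $\{h=h_0\}$ for all $t$ and $a$. This is possible because $w_t$ is uniformly bounded below. On $[0,a]$ we have $\ell'\ge-A-\eps+\eps\log\frac1{2a}$. By \eqref{eq:Dl}, we can therefore fix $a$ so small that
\begin{equation}\label{eq:inner}
\Delta_S\Theta>2+e^{2\Theta}\qquad\text{on }\{h\le a\}.
\end{equation}

Now consider $\mu(t)=\min_{\{h\le h_0\}}(w_t-\Theta)$. Evaluating at $\infty$ and using \eqref{eq:fixed}, we find that
\begin{equation}\label{eq:mu}
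\mu(t)\le-\tau\qquad\text{for all }t\ge0 .
\end{equation}
Let $x$ be a point where the minimum is attained. It lies neither on $\{h=h_0\}$ nor in $\cN$, since $w_t-\Theta\ge-\eps$ on these sets. So $\Theta+\mu(t)$ touches $w_t$ from below at $x$, and \eqref{eq:yamabe} gives
\[
\Delta_S\Theta+|\nabla\Theta|^2\le2+e^{2w_t}<2+e^{2\Theta}\qquad\text{at }x,
\]
the gradient being that of $S^4$. By \eqref{eq:inner} we must have $h(x)>a$. In particular, $x$ is a point of $\R^4$ with $r>0$. At this point, $2w_t\le2\vartheta+2\eps-2\tau\le2\vartheta-\tau$. Lemma \ref{lem:heat}, together with \eqref{eq:D} and \eqref{eq:strict}, now gives
\[
\partial_tw_t(x)\ge\frac h2\big(\cD\Theta-1-e^{2w_t}\big)\ge\frac h2(11\eps-10\eps)\ge\frac{a\eps}2 .
\]
Since $t\mapsto w_t$ is $C^1$ with values in $C(S^4)$, the function $\mu$ is locally Lipschitz, and $\mu'(t)=\partial_tw_t(x)$ at every $t>0$ where it is differentiable. So $\mu(t)\to+\infty$, which contradicts \eqref{eq:mu}.
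\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:formula}]
Let $\gamma$ be the right side of the formula. If $Q$ is a finite subset of the planar interior of $K$ with at least three points, then $Q_\delta\subset K$ for small $\delta$, and Proposition \ref{prop:lower} gives $\gamma\ge\pcap(Q)$. By Lemma \ref{lem:approx}, $\gamma\ge\pcap(K)$.

Conversely, fix $M$ and $\delta>0$. Take a smooth function $m\ge0$ that is positive on $K$ and supported in $K_\delta$. For large $n$, let $\phi^n$ and $u^n=\phi^n|_\C$ be given by Proposition \ref{prop:lift} for the density $nm$. The metric $e^{u^n}|dz|$ is smooth on $\widehat\C$ and has curvature $-1$ off $K_\delta$. By the lemma of Ahlfors \cite{Ah}, a conformal metric of curvature at most $-1$ on a hyperbolic domain is dominated by the hyperbolic metric. Hence $c(\phi^n)\le\pcap(K_\delta)$.

It remains to check that $u^n>M$ on $K$ for large $n$. Fix one index $n_0$, and a smooth function $\chi$, with compact support in $\{m>0\}$, such that $\underline u=u^{n_0}+\chi>M$ on $K$. For large $n$ we have $-\Delta\underline u+e^{2\underline u}\le nm$. The difference $\underline u-u^n$ is smooth on $S^2$, and by \eqref{eq:planar} it cannot have a positive maximum. So $u^n\ge\underline u>M$ on $K$. Thus $\gamma\le\pcap(K_\delta)$, and we conclude by letting $\delta\to0$.
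\end{proof}

\section{Appendix: Local solvability of the transport system}

\begin{proof}[\bf Proof of Proposition \ref{prop:local}]
The maps $X_t$, $0\le t\le t_1$, are uniformly bi-Lipschitz, and $\jb{X_t(x)}$ is comparable to $\jb x$. As $t\to s$, the map $X_t\circ X_s^{-1}$ tends to the identity locally uniformly, and its bi-Lipschitz constant tends to $1$. It follows, by density of $C_c$, that composition with $X_t^{\pm1}$ and push-forward by $X_t^{\pm1}$ are uniformly bounded and strongly continuous in $t$, both on $Y$ and on $\cR$.

For $\mu\in\cM$, comparing the kernels gives
\begin{equation}\label{eq:dom}
I\big(\jb\cdot\,|(X_t)_\#\mu|\big)\le C\,\big(I(\jb\cdot|\mu|)\big)\circ X_t^{-1}.
\end{equation}
So $(X_t)_\#\mu\in\cM$. The potentials $I((X_t)_\#\mu)$ and $I(v_t(X_t)_\#\mu)$ depend continuously on $t$ in $L^1_{\rm loc}$. They are dominated by a multiple of the right side of \eqref{eq:dom}, which is a continuous curve in $Y$. Hence they depend continuously on $t$ in $Y$.

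Given $t$ and $(u,\rho)\in Z\times\cR$, put $\phi=\phi_0+u$ and $\nu=(X_t)_\#(\nu_0+\rho\,dx)$. Then $\phi$ is regular, and $\nu\in\cM$ by \eqref{eq:HLS}. By Lemma \ref{lem:green}, the quantities
\[
\psi=T_\phi I\nu\in Y,\qquad W=T_\phi I(v_t\nu)\in Y,\qquad\eta=-4T_\phi I\dv W\in Z
\]
are continuous in $t$, and Lipschitz in $(u,\rho)$ on bounded sets, uniformly in $t$. The same is then true of $\nabla\phi\cdot W+\eta\psi$ in $L^3$, and of $\sigma$ in $\cR$ by \eqref{eq:HLS}. The Picard--Lindel\"of theorem gives the maximal solution of \eqref{eq:ODE} and the continuation criterion. By construction, $\nu_t$ satisfies \eqref{eq:sigma} in the sense of distributions.

We now show that \eqref{eq:adm} is preserved, working on a compact interval of existence. Let $\tilde\psi_t=\frac14(e^{2\phi_t}-\Delta\phi_t)$. Since $\cL_t\eta_t=-4\dv W_t$,
\[
\tilde\psi_t=\psi_0-\int_0^t\dv W_s\,ds .
\]
Let $L^1_*=L^1(\jb x^{-4}dx)$, a space that contains $Y$. By \eqref{eq:resolvent} we have $W=I(v\nu-VW)$. Moreover, $\int\jb x^{-4}|x-y|^{-3}dx\le C\jb y^{-1}$. Therefore
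\[
\|\nabla W\|_{L^1_*}\le C\big(|\nu|(\R^4)+\|VW\|_{L^1}\big)\le C .
\]
So $\tilde\psi_t$ is a Lipschitz curve in $L^1_*$, and the product rules below are justified. From $\cL W=v\nu$ we get $\cL\dv W=\dv(v\nu)-\nabla V\cdot W$. Since $\nabla V=2V\nabla\phi$ and $\partial_tV=2V\eta$,
\[
\partial_t(\cL_t\tilde\psi_t)=-\dv(v\nu)+2V\big(\nabla\phi\cdot W+\eta\,\tilde\psi\big).
\]
Subtract this from \eqref{eq:sigma}, and recall that $\nu_t=\cL_t\psi_t$. The difference $d_t=\psi_t-\tilde\psi_t$ is bounded in $L^1_*$ and satisfies
\[
\cL_td_t=\int_0^t2V_s\eta_sd_s\,ds .
\]
The right side has $L^1$ norm at most $C\int_0^t\|d_s\|_{L^1_*}ds$. The operators $G_t$ are uniformly bounded from $L^1$ to $L^1_*$, and every function of $L^1_*$ satisfies the growth condition in \eqref{eq:uniq}. Hence
\[
\|d_t\|_{L^1_*}\le C\int_0^t\|d_s\|_{L^1_*}\,ds,
\]
and $d_t=0$ by Gronwall's lemma. This is \eqref{eq:adm}.

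Finally, Lemmas \ref{lem:green} and \ref{lem:bary} give $\partial_j\phi_t=4T_{\phi_t}I\partial_j\psi_t$. Like $\partial_t\phi_t=\eta_t$, this is a continuous curve in $Z$. Thus $(t,x)\mapsto\phi_t(x)$ is $C^1$.
\end{proof}

\end{document}
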